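\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\mmod}[1]{\,\,(\text{\rm mod}\,\, #1)}
\def\C{\mathscr{C}}\def\Z{\mathbb{Z}}\def\E{\mathbb{E}}
\def\grM{{\mathfrak M}}\def\grm{{\mathfrak m}}\def\grN{{\mathfrak N}}\def\grS{{\mathfrak S}}
\def\eps{\varepsilon}

\begin{document}
\title[Squares of sums of three cubes]{The theorems of Legendre and Lagrange for sums of three cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all but $O(N^{1-\delta})$ of the integers up to $N$ that satisfy the necessary local conditions are sums of three squares of sums of three positive cubes. This solves a problem of Pliego. We also prove, subject to a weak form of Hooley's conjecture on sums of three cubes, that four such squares represent every large integer not divisible by $64$.
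\end{abstract}
\maketitle

\section{Introduction}
The classical theorems on sums of squares are expected to survive when the variables are confined to a natural arithmetic set, provided that congruence obstructions are respected. We consider the set $\C$ of sums of three positive cubes, and the equations
\begin{equation}\label{three}n=x_1^2+x_2^2+x_3^2\qquad(x_i\in\C)\end{equation}
and
\begin{equation}\label{four}n=x_1^2+x_2^2+x_3^2+x_4^2\qquad(x_i\in\C).\end{equation}

The main obstacle is that $\C$ is not known to be dense. Wooley \cite{Woo} has shown that $|\C\cap[1,X]|\gg X^{0.91709477}$. Let $r_3(x)$ count the representations of $x$ as a sum of three positive cubes. A conjecture of Hooley \cite{Hoo1} predicts that
\begin{equation}\label{hooley}\sum_{x\le X}r_3(x)^2\ll X.\end{equation}
The bound $O(X^{1+\eps})$ was obtained by Hooley \cite{Hoo2} and Heath-Brown \cite{HB} under a Riemann hypothesis for Hasse--Weil $L$-functions. Wang \cite{Wan} has deduced (\ref{hooley}) itself from this and further conjectures, among them the Ratios Conjectures.

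Write $E(N)$ for the number of $n\le N$ for which (\ref{four}) is insoluble. Pliego proved that eight squares of elements of $\C$ represent all large integers \cite{Pli1}, and that
$$\log N\ll E(N)\ll N(\log N)^{-4/31+\eps}$$
(see \cite{Pli2}). In the latter paper he proposed the problem of solving (\ref{three}) for almost all members of
$$\mathcal N=\{n\in\mathbb N:\ n\not\equiv7\mmod 9,\ \ n\text{ is not of the form }4^\nu(8m+7)\},$$
and identified the minor arcs and the singular series as the two obstacles. Our first theorem solves this problem unconditionally, with a power saving.

\begin{thm}\label{thm1}
There is a $\delta>0$ such that (\ref{three}) is soluble for all but $O(N^{1-\delta})$ of the integers $n\in\mathcal N\cap[1,N]$.
\end{thm}

The condition $n\in\mathcal N$ is necessary, because no element of $\C$ is congruent to $\pm4$ modulo $9$. The number of squares cannot be lowered, because sums of two squares have density zero. The bound $E(N)\ll N^{1-\delta}$ is a by-product.

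One expects (\ref{four}) to have essentially no exceptions. Our second theorem shows that a single large exception, not divisible by $64$, would force a gross failure of (\ref{hooley}).

\begin{thm}\label{thm2}
There is an absolute constant $c>0$ with the following property. Let $n$ be sufficiently large, with $64\nmid n$, and suppose that
\begin{equation}\label{hyp}\sum_{x\le\sqrt n}r_3(x)^2\le\sqrt n\,\exp\Big(\frac{c\log n}{\log\log n}\Big).\end{equation}
Then (\ref{four}) is soluble.
\end{thm}

\begin{cor}\label{cor}
Suppose that (\ref{hyp}) holds for all large $n$, as it does under (\ref{hooley}). Then there is an integer $b\ge1$ with $E(N)=b\log N/\log64+O(1)$.
\end{cor}

The minor arc estimate of \cite{Pli1, Pli2} uses a prime factor common to the three cubes. We use instead the cross terms of $(y_1^3+y_2^3+y_3^3)^2$. For variables of size $P$ they yield a saving of $P^{1/4}$, which is just enough for a sixth moment, since the exponent lost in Wooley's mean value theorem is smaller than $1/4$. We then bound the truncated singular series from below for most $n$ by multiplying it by an approximate inverse.

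In terms of the cubes, (\ref{four}) is a sextic equation in twelve variables, and so lies at the square-root barrier. Here we borrow the central idea of Green and Peluse \cite{GP} in their work on four squares of primes. They solve $D|z|^2+D'|z'|^2=n$ in Gaussian integers, and then multiply $z$ and $z'$ by the many Gaussian integers of norms $D$ and $D'$. They report related arguments of Sun, and of Ding, Li, Liu, Sun and Zhao. The proof in \cite{GP} rests on a pointwise bound and a Gowers norm estimate for the von Mangoldt function. We replace these by a random choice of $D$ and $D'$, which makes a mean square hypothesis sufficient, and by an unconditional correlation estimate for $r_3$ (Proposition \ref{corr}). Other correlations of $r_3$ were studied by Br\"udern and Wooley \cite{BW}.

We have not been able to remove the hypothesis (\ref{hyp}). The number of available multipliers is limited by the divisor function, so even the estimate $O(X^{1+\eps})$ for the sum in (\ref{hooley}) falls short of what the method needs.

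\section{Notation and preliminary results}
Let $P$ be large, and put $X=P^3$ and $N=P^6$. Write $e(\theta)=e^{2\pi i\theta}$ and
$$T(\mathbf y)=y_1^3+y_2^3+y_3^3,\qquad g(\theta)=\sum_{1\le y\le P}e(\theta y^3),\qquad S_3(q,a)=\sum_{r=1}^qe(ar^3/q).$$
We need several classical estimates from \cite[Chapters 2 and 4]{Vau}. For $a$ coprime to the modulus and $p$ prime,
\begin{equation}\label{gauss}S_3(q,a)\ll q^{2/3},\qquad S_3(p,a)\ll p^{1/2}.\end{equation}
Hua's lemma gives $\int_0^1|g|^8\,d\theta\ll P^{5+\eps}$. For every real $\theta$ there are coprime integers $b$ and $r\ge1$ with
\begin{equation}\label{weyl}g(\theta)\ll P(r+X|r\theta-b|)^{-1/3}+P^{3/4+\eps}.\end{equation}
Indeed, choose $r\le P^2$ with $|r\theta-b|\le P^{-2}$, and apply Weyl's inequality if $r>P$, and \cite[Theorem 4.1]{Vau} otherwise.

We also use a standard lattice point estimate. A centrally symmetric convex plane region of area $V$ that contains two independent vectors of a lattice of determinant $d$ contains $O(V/d)$ points of that lattice.

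Put $\delta_6=0.24871567$. By \cite[Theorem 1.2]{Woo}, there is an $\eta>0$ such that $T(\mathbf y)=T(\mathbf y')$ has $O(P^{3+\delta_6})$ solutions in natural numbers up to $P$ having no prime factor above $P^\eta$. Fix an integer $\ell>\max(10,1/\eta)$, put $M=P^{1/\ell}$, and let $\mathcal M$ be the set of products of $\ell-1$ primes from $(M/2,M]$. For $P/2<y\le P$, let $w(y)$ be the number of $m\in\mathcal M$ dividing $y$, and put $w(y)=0$ otherwise.

Then $w(y)\ll1$. Since $y/m\le2^\ell M$, no integer in the support of $w$ has a prime factor above $P^\eta$. Moreover, when $q\le M/2$ and $\mathcal I\subset(P/2,P]$ is an interval,
\begin{equation}\label{equi}\sum_{\substack{y\in\mathcal I\\ y\equiv r\mmod q}}w(y)=\frac{\kappa|\mathcal I|}q+O\Big(\frac PM\Big),\qquad\text{where }\kappa=\sum_{m\in\mathcal M}\frac1m\asymp(\log P)^{1-\ell}.\end{equation}
Define
$$a_x=\sum_{T(\mathbf y)=x}w(y_1)w(y_2)w(y_3),\qquad h(\alpha)=\sum_xa_xe(\alpha x^2),$$
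so that
\begin{equation}\label{moments}\sum_xa_x\ll P^3,\qquad\sum_xa_x^2\ll P^{3+\delta_6}.\end{equation}
Finally, let $H(\alpha)$ be the minimum of $q+N|q\alpha-a|$ over $q\in\mathbb N$ and $a\in\Z$.

In Section \ref{minor} we bound the sixth moment of $h$ over the minor arcs. Section \ref{series} treats the singular series needed for both theorems, and Theorem \ref{thm1} is proved in Section \ref{major}. Section \ref{correl} contains the correlation estimate, which we apply in Section \ref{rot} to prove Theorem \ref{thm2}. The hypothesis (\ref{hyp}) is used only in that last section.

A statement involving $\eps$ is asserted for each $\eps>0$, and its implied constant may depend on $\eps$. The letter $p$ denotes a prime, $1_{\mathcal A}$ is the indicator function of $\mathcal A$, and $\E$ denotes an average over a finite set. For $F\in\ell^2(\Z)$ we write $\widehat F(\xi)=\sum_xF(x)e(\xi x)$.

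\section{Estimation of exponential sums over the minor arcs}\label{minor}
We begin with an elementary counting lemma.

\begin{lem}\label{count}
Let $1\le d\le P^4$ and $0<\lambda\le1$. The number of integer pairs $y,z\in(P/2,P]$ with $d\mid y^3-z^3$ and $|y-z|\le\lambda P$ is $O\big(P^\eps(P+\lambda P^2d^{-2/3})\big)$.
\end{lem}
\begin{proof}
Fix $j=(y,z)$, and write $y=jy'$, $z=jz'$ and $d'=d/(d,j^3)$. Then $y'\equiv\rho z'\mmod{d'}$ for one of the $O(P^\eps)$ cube roots of unity $\rho$ modulo $d'$. Each $\rho$ defines a lattice of determinant $d'$, and $(y',z')$ lies in a symmetric convex region of area $O(\lambda P^2j^{-2})$. A line through the origin contains at most two points with coprime coordinates. Hence there are $O(1+\lambda P^2j^{-2}/d')$ possibilities for $(y',z')$. Now sum over $j\le P$, using $(d,j^3)\le d^{1/3}(d,j)^2$ and $\sum_j(d,j)^2j^{-2}\ll d^\eps$.
\end{proof}

\begin{prop}\label{sup}
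For every real $\alpha$ one has $h(\alpha)\ll P^{3+\eps}\big(P^{-1/4}+H(\alpha)^{-1/3}\big)$.
\end{prop}
\begin{proof}
On expanding $T(\mathbf y)^2$ we find that
$$h(\alpha)\ll\sum_{1\le y_2,y_3\le P}\Big|\sum_yw(y)e\big(\alpha y^6+2\alpha y^3(y_2^3+y_3^3)\big)\Big|.$$
Write $\Delta=2(y^3-z^3)$. By Cauchy's inequality and (\ref{weyl}),
\begin{equation}\label{cs}|h(\alpha)|^2\ll P^2\sum_{P/2<y,z\le P}|g(\alpha\Delta)|^2\ll P^{11/2+\eps}+P^4\Sigma,\end{equation}
where
$$\Sigma=\sum_{y,z}(r+X|r\alpha\Delta-b|)^{-2/3}.$$
Here $r$ and $b$ are attached to $\alpha\Delta$ by (\ref{weyl}), and $\Sigma$ includes only the pairs with $y\ne z$ and $r+X|r\alpha\Delta-b|\le P^{3/4}$.

For such a pair, the point $(r\Delta,b)$ lies in the region
$$\{(u,v):\ |u|\le2P^{15/4},\ |\alpha u-v|\le P^{-9/4}\},$$
of area $8P^{3/2}$. Both $y-z$ and $y^2+yz+z^2$ divide the non-zero integer $r\Delta$, so each point arises from $O(P^\eps)$ pairs. If the region contains two independent integer vectors, it follows that $\Sigma\ll P^{3/2+\eps}$.

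Otherwise, if $\Sigma$ is not empty, all the points $(r\Delta,b)$ are multiples of a single primitive vector $(q,a)$ with $1\le q\le P^4$. Then $b/r=a\Delta/q$, whence $r=q/(q,\Delta)$. With $\beta=\alpha-a/q$ we have
$$r+X|r\alpha\Delta-b|=r(1+X|\beta\Delta|).$$
Sort the pairs according to $d=(q,y^3-z^3)$ and the dyadic range $\lambda P/2<|y-z|\le\lambda P$, in which $|\Delta|\gg\lambda X$. Lemma \ref{count} gives
\begin{align*}\Sigma&\ll P^\eps\sum_{d\mid q}\sum_\lambda(d/q)^{2/3}(1+\lambda N|\beta|)^{-2/3}(P+\lambda P^2d^{-2/3})\\&\ll P^{2\eps}\big(P+P^2(q+qN|\beta|)^{-2/3}\big).\end{align*}
Since $q+qN|\beta|\ge H(\alpha)$, the result follows in both cases from (\ref{cs}).
\end{proof}

We pass to a mean value by the pruning argument of Br\"udern \cite[Lemma 2]{Bru}.

\begin{prop}\label{sixth}
When $1\le Q\le P^{1/200}$, one has
$$\int_{\{\alpha\in[0,1):\,H(\alpha)>Q\}}|h(\alpha)|^6\,d\alpha\ll P^{12+\eps}Q^{-1/3}.$$
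\end{prop}
\begin{proof}
A natural number $m$ has $O(m^\eps)$ representations as a sum of two squares. Hence Cauchy's inequality and (\ref{moments}) give
$$\int_0^1|h(\alpha)|^4\,d\alpha\ll P^\eps\Big(\sum_xa_x^2\Big)^2\ll P^{6+2\delta_6+\eps}.$$
By Proposition \ref{sup}, the set on which $H(\alpha)>P^{3/4}$ contributes $O(P^{23/2+2\delta_6+\eps})$. This is acceptable, because $1/2-2\delta_6>1/600$.

Now let $1\le Y\le2P^{3/4}$. By orthogonality modulo $q$,
\begin{align*}\int_{H(\alpha)\le Y}|h(\alpha)|^2\,d\alpha&\le\sum_{q\le Y}\int_{|\beta|\le Y/(qN)}\sum_{a=1}^q|h(a/q+\beta)|^2\,d\beta\\&\le\frac{2Y}N\sum_{q\le Y}\sum_{q\mid x^2-x'^2}a_xa_{x'}\ll\frac YN\big(YP^{3+\delta_6}+P^{6+\eps}\big)\ll YP^\eps.\end{align*}
When $Y/2<H(\alpha)\le Y$ we have $|h(\alpha)|^4\ll P^{12+\eps}Y^{-4/3}$. This range therefore contributes $O(P^{12+\eps}Y^{-1/3})$, and it remains to sum over dyadic $Y$.
\end{proof}

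\section{Analysis of the singular series}\label{series}
We treat simultaneously the forms
$$\Phi_1=T(\mathbf y),\qquad\Phi_2=T(\mathbf y_1)^2+T(\mathbf y_2)^2+T(\mathbf y_3)^2,$$
together with the respective sets
$$\Omega_1=\{n\in\Z:\ n\not\equiv\pm4\mmod9\},\qquad\Omega_2=\{n\in\mathcal N:\ 64\nmid n\}.$$
Both sets are defined by a condition modulo $9$ and a condition modulo $128$. We omit the index when it plays no role. Let $\mu(q,a)$ be the mean value of $e(a\Phi/q)$ over all vectors modulo $q$, and put
$$A(q,n)=\sum_{\substack{a=1\\(a,q)=1}}^q\mu(q,a)e(-an/q),\qquad\grS(n;Q)=\sum_{q\le Q}A(q,n).$$
The function $A(q,n)$ is real and multiplicative in $q$. In this section, norms are taken with respect to Haar probability measure.

\begin{lem}\label{local}
As functions on $\Z_p$, the $A(p^l,\cdot)$ with $l\ge1$ satisfy
$$\|A(p^l,\cdot)\|_\infty\ll1,\qquad\|A(p^l,\cdot)\|_2^2\ll p^{-\max(l,2)}.$$
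There is an absolute constant $c_0\in(0,1/2]$ such that $\sigma_p=\sum_{l\ge0}A(p^l,\cdot)$ is at least $c_0$ almost everywhere on the closure of $\Omega$ in $\Z_p$.
\end{lem}
\begin{proof}
The first assertion follows from the bounds
\begin{equation}\label{mu}\mu(p,a)\ll p^{-3/2},\qquad\mu(p^l,a)\ll p^{-l}\qquad(p\nmid a).\end{equation}
For $\Phi_1$ these are immediate from (\ref{gauss}). For $\Phi_2$, put $q=p^l$ and expand $x\mapsto e(ax^2/q)$ in additive characters. The coefficients are normalised quadratic Gauss sums, so by (\ref{gauss})
$$q^{-3}\sum_{\mathbf r\bmod q}e(aT(\mathbf r)^2/q)\ll q^{-1/2}\sum_{b=1}^q|q^{-1}S_3(q,b)|^3\ll lp^{-l/2}.$$
Cubing gives (\ref{mu}).

Thus the series $\sigma_p$ converges in $L^2$, and it is the density of the image of Haar measure under $\Phi$. Let $s$ be the number of variables. By (\ref{mu}), the congruence $\Phi\equiv n\mmod p$ has $p^{s-1}(1+O(p^{-1/2}))$ solutions. For $p\ge5$, a singular solution is zero in the case of $\Phi_1$, and has $p\mid T(\mathbf y_i)$ for all $i$ in the case of $\Phi_2$. There are $O(p^{s-3})$ of these. Hensel's lemma now gives $\sigma_p\ge1/2$ for large $p$. It remains to obtain a positive lower bound for each fixed $p$.

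When $p\ne3$, every residue modulo $p$ has the form $T(\mathbf y)$ with $p\nmid y_1$. This is clear if $p\equiv2\mmod3$. If $p\equiv1\mmod3$, the Cauchy--Davenport theorem shows that at most one residue is missed. However, $0$ is represented, and the missed residues form a union of cosets of the group of non-zero cubes, which has at least two elements. Similarly, each element of $\Omega_1$ has the form $T(\mathbf y)$ modulo $9$ with $3\nmid y_1$, and the $3$-adic integers congruent to $\pm1$ modulo $9$ are cubes. Lifting these solutions proves the claim for $\Phi_1$.

In view of this, for $\Phi_2$ it suffices to bound below the $p$-adic density of solutions of $x_1^2+x_2^2+x_3^2=n$, with $x_i\not\equiv\pm4\mmod9$ if $p=3$. For $p\ge5$ there is a solution modulo $p$ with $x_3=1$. For $p=3$, each residue other than $7$ modulo $9$ is a sum of three elements of $\{0,1,4\}$, not all zero. For $p=2$ we have $n=4^\nu m$, with $\nu\le2$ and $m\equiv1,2,3,5$ or $6\mmod8$, and such an $m$ is a sum of three squares modulo $8$, one of them odd. Hensel's lemma applies in each case.
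\end{proof}

\begin{prop}\label{sing}
Let $3\le Q\le Y^{1/14}$ and $Q^{-1/75}\le t\le1$. Then
$$\sum_{1\le n\le Y}\grS(n;Q)^2\ll Y,\qquad\big|\{n\in\Omega\cap[1,Y]:\ \grS(n;Q)<t\}\big|\ll tY.$$
\end{prop}
\begin{proof}
For a function $u_p$ on $\Z_p$, let $E_lu_p$ be its average over residue classes modulo $p^l$. Put $u_{p,0}=E_0u_p$ and $u_{p,l}=E_lu_p-E_{l-1}u_p$. Call a family $(u_p)$ \emph{tame} if
$$u_{p,0}=1+O(p^{-2}),\qquad\|u_{p,l}\|_\infty\ll1,\qquad\|u_{p,l}\|_2^2\ll p^{-\max(l,2)}\qquad(l\ge1).$$
By Lemma \ref{local}, the family $(\sigma_p)$ is tame. So is the family $\tau_p=\psi(\sigma_p)$, where $\psi(x)=\max(x,c_0)^{-1/2}$. Indeed, $\psi(x)=1-\frac12(x-1)+O((x-1)^2)$, which gives the first condition. The others hold because $\psi$ is bounded and Lipschitz, so that
$$\|\tau_{p,l}\|_2\le\|\tau_p-\psi(E_{l-1}\sigma_p)\|_2\ll\|\sigma_p-E_{l-1}\sigma_p\|_2.$$

Given a tame family, consider on $\prod_{p\le Q}\Z_p$ the functions
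$$U=\prod_{p\le Q}u_p,\qquad U_q=\prod_{p\le Q}u_{p,v_p(q)},\qquad U^*=\sum_{q\le Q}(1-q/Q)U_q.$$
Here $q$ is composed of primes up to $Q$, and $v_p(q)$ is the exponent of $p$ in $q$. We claim that
\begin{equation}\label{trunc}\|U\|_6\ll1,\qquad\|U-U^*\|_6\ll Q^{-1/50}.\end{equation}
For $\Re z\le1/50$, the function $\xi_p=\sum_{l\ge1}p^{lz}u_{p,l}$ has mean zero, and tameness gives $\|\xi_p\|_2\ll p^{-1+1/25}$ and $\|\xi_p\|_6\ll p^{-1/3+1/25}$. Therefore
$$\|u_{p,0}+\xi_p\|_6^6=|u_{p,0}|^6+O\big(\|\xi_p\|_2^2+\|\xi_p\|_6^6\big)=1+O(p^{-3/2}).$$
Multiplying over $p$, we obtain $\|\sum_qq^zU_q\|_6\ll1$. The claim follows on taking $z=0$, and from the identity
$$U-U^*=\sum_q\min(q/Q,1)U_q=\frac1{2\pi i}\int_{\Re z=1/50}\Big(\sum_qq^zU_q\Big)\frac{Q^{-z}\,dz}{z(1-z)}.$$

Now let $U$ correspond to $(\sigma_p)$, and $V$ to $(\tau_p)$. Then $U_q=A(q,\cdot)$, and $UV^2=1$ almost everywhere on the closure of $\Omega$. By (\ref{trunc}), H\"older's inequality and the orthogonality of the $U_q$, the functions
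$$1_\Omega\cdot\big(U^*(V^*)^2-1\big)^2\qquad\text{and}\qquad\big(\grS(\cdot;Q)-U^*\big)^2$$
have mean $O(Q^{-1/25})$, while $(V^*)^2$ and $\grS(\cdot;Q)^2$ have mean $O(1)$. Each of these four functions is a sum of $O(Q^6)$ terms of size $O(Q^\eps)$ and period $O(Q^6)$. Its average over the integers in $[1,Y]$ thus differs from its mean by $O(Q^{13}/Y)$, and obeys the same bound. This proves the first assertion. It also shows that
$$U^*(V^*)^2\ge\tfrac12,\qquad(V^*)^2\le(4t)^{-1},\qquad|\grS(n;Q)-U^*|\le t$$
at all but $O(tY+t^{-2}Q^{-1/25}Y)=O(tY)$ of the points $n\in\Omega\cap[1,Y]$. These three inequalities imply that $\grS(n;Q)\ge t$.
\end{proof}

\section{Singular integral and proof of Theorem \ref{thm1}}\label{major}
Put $Q=M^{1/20}$. Let $\grM$ be the union modulo $1$ of the disjoint intervals $|\alpha-a/q|\le Q/N$ with $q\le Q$ and $(a,q)=1$, and let $\grm$ be its complement. For $N/2<n\le N$, equation (\ref{three}) is soluble whenever
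$$R(n)=\int_0^1h(\alpha)^3e(-\alpha n)\,d\alpha$$
is positive. Define
$$I(\xi)=\int_{[1/2,1]^3}e(\xi T(\mathbf t)^2)\,d\mathbf t,\qquad J(n)=\int_{-Q}^QI(\xi)^3e(-\xi n/N)\,d\xi.$$

\begin{lem}\label{majlem}
For $N/2<n\le N$ one has $J(n)\asymp1$ and
$$\int_\grM h(\alpha)^3e(-\alpha n)\,d\alpha=\kappa^9P^3\grS_2(n;Q)J(n)+O(P^3Q^{-15}).$$
\end{lem}
\begin{proof}
Let $\alpha=a/q+\beta\in\grM$. Split each variable in turn into residue classes modulo $q$, and apply (\ref{equi}) with partial summation. This gives
$$h(\alpha)=\kappa^3P^3I(N\beta)q^{-3}\sum_{\mathbf r\bmod q}e(aT(\mathbf r)^2/q)+O(P^3Q^2/M).$$
The asserted formula follows, since $\grM$ has measure $O(Q^3/N)$.

The derivative of $T(\mathbf t)^2$ with respect to $t_1$ is monotonic and of size $\asymp1$. Hence $I(\xi)\ll(1+|\xi|)^{-1}$, and $I$ is the Fourier transform of a bounded density $\varrho$ that is positive on $(9/64,9)$. By Fourier inversion,
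$$J(n)=(\varrho*\varrho*\varrho)(n/N)+O(Q^{-2}).$$
The convolution is continuous and positive on $(27/64,27)$, which contains $[1/2,1]$.
\end{proof}

\emph{Proof of Theorem \ref{thm1}.} We have $H(\alpha)>Q$ on $\grm$, and $Q\le P^{1/200}$. By Bessel's inequality and Proposition \ref{sixth},
$$\sum_n\Big|\int_\grm h(\alpha)^3e(-\alpha n)\,d\alpha\Big|^2\ll P^{12+\eps}Q^{-1/3}.$$
The minor arc integral is therefore at most $P^3Q^{-1/10}$ in modulus, with $O(N^{1+\eps}Q^{-2/15})$ exceptions. By Proposition \ref{sing}, we have $\grS_2(n;Q)\ge Q^{-1/75}$ for all but $O(NQ^{-1/75})$ elements of $\Omega_2\cap[1,N]$. Lemma \ref{majlem} now shows that $R(n)>0$ for all but $O(N^{1-\delta})$ elements of $\Omega_2\cap(N/2,N]$, where $\delta=1/(9000\ell)$. Dyadic summation extends this to $\Omega_2\cap[1,N]$.

Each element of $\mathcal N$ has the form $64^jm$ with $m\in\Omega_2$. Since $8\C\subset\C$, it is represented whenever $m$ is. Summation over $j$ completes the proof.\qed

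\smallskip
To deduce that $E(N)\ll N^{1-\delta}$, it likewise suffices to consider $n=4^\nu m$ with $\nu\le2$ and $4\nmid m$. One can choose $x_4\equiv0$ or $2^\nu\mmod{128}$ and $x_4\equiv0$ or $1\mmod9$ so that $n-x_4^2\in\mathcal N$ when $n$ is large. By the proof of Lemma \ref{local}, a fixed finite subset of $\C$ supplies all the required values of $x_4$.

\section{Correlations of sums of three cubes}\label{correl}
From now on we put $Q=X^{1/30}$. For $x\in\Omega_1$ with $1\le|x|\le X$, define
$$u_0(x)=r_3(|x|),\qquad v_0(x)=\Gamma(4/3)^3\grS_1(|x|;Q),$$
and let both functions vanish elsewhere. The aim of this section is the following estimate.

\begin{prop}\label{corr}
Let $L_1,\dots,L_4$ be pairwise independent linear forms in two variables, with integer coefficients bounded by $A\ge2$. Let $\varphi_1,\varphi_2,\varphi_3:\Z\to\mathbb C$ be bounded by $1$ and supported on $[-X,X]$. Then
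$$\sum_{\mathbf z\in\Z^2}(u_0-v_0)(L_4(\mathbf z))\prod_{i=1}^3\varphi_i(L_i(\mathbf z))\ll A^{O(1)}X^{2-1/2000}.$$
\end{prop}

Any additive character of $\Z^2$ has the form $e(\theta_1L_1+\theta_2L_2)$, and so may be absorbed into $\varphi_1$ and $\varphi_2$. We use this remark repeatedly.

Let $\grN$ be the union modulo $1$ of the intervals $|\theta-a/q|\le Q/X$ with $q\le Q$ and $(a,q)=1$. Define $f$ and $f^*$ on $\Z$ by $\widehat f=g^3$ and $\widehat{f^*}=g^31_\grN$. Note that $f(x)=r_3(x)$ for $1\le x\le X$.

\begin{lem}\label{model}
One has $\|\widehat f-\widehat{f^*}\|_\infty\ll X/Q$ and $\int_\grN|g|^5\,d\theta\ll P^2$. Moreover,
$$\sum_{1\le x\le X}\big|f^*(x)-\Gamma(4/3)^3\grS_1(x;Q)\big|\ll XQ^{-1/2}.$$
\end{lem}
\begin{proof}
The first bound follows from (\ref{weyl}). Put $\omega(\beta)=\frac13\sum_{m\le X}m^{-2/3}e(\beta m)$. As in \cite[Chapter 2]{Vau}, we have $\omega(\beta)\ll\min(P,|\beta|^{-1/3})$ for $|\beta|\le1/2$, and on $\grN$
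$$g(a/q+\beta)=q^{-1}S_3(q,a)\omega(\beta)+O(Q^2).$$
By (\ref{gauss}), the series $\sum_q\sum_{(a,q)=1}|q^{-1}S_3(q,a)|^5$ has Euler factors $1+O(p^{-4/3})$. This gives the second bound.

The same approximation yields
$$f^*(x)=\grS_1(x;Q)J^*(x)+O(Q^5/P),\qquad J^*(x)=\int_{|\beta|\le Q/X}\omega(\beta)^3e(-\beta x)\,d\beta.$$
For $1\le x\le X$, the corresponding integral over $|\beta|\le1/2$ equals $\Gamma(4/3)^3+O(x^{-1/3})$, by \cite[Theorem 2.3]{Vau}. Bessel's inequality therefore gives
$$\sum_{1\le x\le X}|J^*(x)-\Gamma(4/3)^3|^2\ll X/Q.$$
The third bound follows from Cauchy's inequality and Proposition \ref{sing}.
\end{proof}

Let $B\ge2$, and let $a_1,a_2,a_3$ be distinct integers with $|a_i|\le B$. For functions $G_i:\Z\to\mathbb C$, bounded by $1$ and supported on $[-BX,BX]$, put
$$\Lambda(F;G_1,G_2,G_3)=\sum_{x,y\in\Z}F(x)\prod_{i=1}^3G_i(y+a_ix).$$
We abbreviate this to $\Lambda(F)$. In the rest of this section, $Y\lesssim Y'$ means $Y\ll B^{O(1)}X^\eps Y'$.

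\begin{lem}\label{control}
Suppose that $\|\widehat G_1\|_\infty\le\rho X$, where $0<\rho\le1$. Then
$$|\Lambda(f)|+|\Lambda(f^*)|\lesssim\rho^{1/32}X^2.$$
\end{lem}
\begin{proof}
With $\xi_3=-\xi_1-\xi_2$ and $\xi_0=-\sum_{i=1}^3 a_i\xi_i$, we have
$$\Lambda(F)=\int_0^1\!\!\int_0^1\widehat F(\xi_0)\widehat G_1(\xi_1)\widehat G_2(\xi_2)\widehat G_3(\xi_3)\,d\xi_1\,d\xi_2.$$
Any two of $\xi_0,\dots,\xi_3$ are independent integral forms, and so are jointly uniformly distributed modulo $1$. Hence, by Cauchy's inequality and Parseval's identity,
$$\Lambda(F)\lesssim X^{3/2}\|\widehat F\|_2\qquad\text{and}\qquad\Lambda(F)\lesssim\rho X^2\|\widehat F\|_1.$$
Apply the first bound to the part of $\widehat{f^*}$ on which $|g|\le\lambda P$, and the second to the rest. The fifth moment in Lemma \ref{model} gives $\Lambda(f^*)\lesssim(\lambda^{1/2}+\rho\lambda^{-2})X^2$. On taking $\lambda=\rho^{2/5}$, we find that $\Lambda(f^*)\lesssim\rho^{1/5}X^2$.

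In $\Lambda(f)$ we write $x=T(\mathbf t)$ and replace $y$ by $y-\sum a_jt_j^3$. Thus
$$\Lambda(f)=\sum_{|y|\le5BX}\ \sum_{1\le t_1,t_2,t_3\le P}\ \prod_{i=1}^3G_i\Big(y+\sum_{j\ne i}(a_i-a_j)t_j^3\Big).$$
For fixed $y$ and $t_1$, the second factor depends only on $t_3$, and the third only on $t_2$. We remove them by two applications of Cauchy's inequality, and then apply H\"older's inequality in $y$. This gives
\begin{equation}\label{box}|\Lambda(f)|^4\lesssim P^8X^3\Xi(\phi,\phi),\end{equation}
where $\widehat\phi=|g|^2$ and, with $b=a_1-a_2$ and $b'=a_1-a_3$,
$$\Xi(\phi_1,\phi_2)=\sum_{y,m,m'}\phi_1(m)\phi_2(m')G_1(y)\overline{G_1(y+bm)G_1(y+b'm')}G_1(y+bm+b'm').$$

We need two bounds for $\Xi$. Fixing $m'$ and applying Parseval's identity, we obtain
\begin{equation}\label{xi1}\Xi(\phi_1,\phi_2)\lesssim X\|\widehat\phi_1\|_\infty\sum_{|m'|\le2BX}|\phi_2(m')|,\end{equation}
and the same holds with the roles of $\phi_1$ and $\phi_2$ reversed. Next, suppose that $\phi_1$ and $\phi_2$ are additive characters. On detecting divisibility by $b$ and $b'$ with further characters, we see that $\Xi$ is an average of integrals of products of four translates of $\widehat G_1$ or its conjugate. It is then at most $\|\widehat G_1\|_4^4\lesssim\rho^2X^3$ in modulus. By Fourier inversion, in general,
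\begin{equation}\label{xi2}\Xi(\phi_1,\phi_2)\lesssim\rho^2X^3\|\widehat\phi_1\|_1\|\widehat\phi_2\|_1.\end{equation}

Write $\phi=\phi_\lambda+\phi_\lambda'$, where $\widehat\phi_\lambda=|g|^21_{|g|>\lambda P}$. Then $\|\widehat{\phi'_\lambda}\|_\infty\le\lambda^2P^2$, and Hua's lemma gives
$$\|\phi_\lambda\|_\infty\le\|\widehat\phi_\lambda\|_1\lesssim\lambda^{-6}P^2/X.$$
By (\ref{xi1}) and (\ref{xi2}),
\begin{align*}\Xi(\phi,\phi)&=\Xi(\phi'_\lambda,\phi)+\Xi(\phi_\lambda,\phi'_\mu)+\Xi(\phi_\lambda,\phi_\mu)\\&\lesssim P^4X\big(\lambda^2+\lambda^{-6}\mu^2+\lambda^{-6}\mu^{-6}\rho^2\big).\end{align*}
Take $\lambda=\rho^{1/16}$ and $\mu=\lambda^4$, and substitute into (\ref{box}).
\end{proof}

To finish we replace $G_1$ by a dual function, a device familiar from the work of Peluse and Prendiville \cite{PP}.

\emph{Proof of Proposition \ref{corr}.} Put $F=f-f^*$. We first show that, for arbitrary $G_i$ as above,
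\begin{equation}\label{lam}\Lambda(F)\lesssim X^2Q^{-1/64}.\end{equation}
We have $\Lambda(F)=\sum_yG_1(y)W(y)$, where
$$W(y)=\sum_xF(x)G_2(y+(a_2-a_1)x)G_3(y+(a_3-a_1)x).$$
Only $|x|\le2BX$ and $|y|\le5B^2X$ contribute. Since $\sum f(x)\le X$ and $\sum|f^*(x)|^2\ll X$, we have $W\ll BX$. Also, by Lemma \ref{model},
$$\widehat W(\xi)=\int_0^1\widehat G_2(\theta)\widehat G_3(\xi-\theta)\widehat F\big((a_1-a_3)\xi+(a_3-a_2)\theta\big)\,d\theta\ll BX^2/Q.$$
We may therefore apply Lemma \ref{control} to a small constant multiple of $\overline W/(BX)$, with $\rho=1/Q$ and with $5B^2$ in place of $B$. This yields
$$\sum_y|W(y)|^2=\Lambda(F;\overline W,G_2,G_3)\lesssim X^3Q^{-1/32},$$
and (\ref{lam}) follows by Cauchy's inequality.

Now consider the sum in the proposition. On changing the sign of $L_4$, we see that it suffices to treat the terms with $L_4>0$. Each value of $L_4$ occurs $O(X)$ times. By Lemma \ref{model}, we may thus replace $u_0-v_0$ by $F1_{\Omega_1\cap[1,X]}$, with an error $O(X^2Q^{-1/2})$. The Fourier transform of the indicator function has $L^1$ norm $O(\log X)$, so it may be removed at that cost by absorbing a character.

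Put $d_{ij}=\det(L_i,L_j)$ and $d=d_{14}d_{24}d_{34}$, and set
$$x=L_4,\qquad y=dL_1,\qquad a_i=dd_{1i}/d_{i4},\qquad m_i=dd_{14}/d_{i4}\qquad(1\le i\le3).$$
The identity $d_{14}L_i=d_{i4}L_1+d_{1i}L_4$ shows that $y+a_ix=m_iL_i$. In particular, the integers $a_i$ are distinct. Let $G_i(m_it)=\varphi_i(t)$, and let $G_i$ vanish off $m_i\Z$. The map $\mathbf z\mapsto(x,y)$ is a bijection onto a sublattice of finite index in $\Z^2$. The indicator function of this sublattice is an average of characters, which we absorb into $G_1$ and $G_2$. We may now apply (\ref{lam}) with $B=A^{O(1)}$, and the result follows since $Q^{1/64}=X^{1/1920}$.\qed

\section{Gaussian multipliers and proof of Theorem \ref{thm2}}\label{rot}
Let $n$ be as in Theorem \ref{thm2}, and take $X=\sqrt n$. With a sufficiently small absolute constant $c_1>0$, put
$$k=\Big\lfloor\frac{c_1\log X}{\log\log X}\Big\rfloor,\qquad K=2^{k/100},\qquad Y=(\log X)^3,\qquad Z=X^{1/4000}.$$
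Then $K=X^{o(1)}$, but $K$ exceeds every fixed power of $\log X$. If $c$ is small in terms of $c_1$, then (\ref{hyp}) gives $\sum u_0(x)^2\le2KX$.

Obtain $u$ and $v$ from $u_0$ and $v_0$ by replacing all values outside $[0,Z]$ by $0$. Proposition \ref{sing} shows that $\sum v_0(x)^2\ll X$, and that $v_0$ is negative at $O(XQ^{-1/75})$ points. Hence
\begin{equation}\label{tails}\sum_x\big(|u_0(x)-u(x)|+|v_0(x)-v(x)|\big)\ll KX/Z+XQ^{-1/150}\ll X^{1-1/5000}.\end{equation}
Note also that $\sum(u(x)+v(x))\ll X$. Let
$$\mathcal G=\{x:\ v(x)\ge K^{-2}\},\qquad\mathcal B=(\Omega_1\cap[-X,X])\setminus\mathcal G.$$
The same proposition gives $|\mathcal B|\ll XK^{-2}$. Therefore the function
$$G=K^{-1}u^2+v^2+K^21_{\mathcal B}$$
satisfies $0\le G\le Z^3$ and $\sum G(x)\ll X$.

Let $\mathcal P$ be the set of primes $p\in(Y,2Y]$ with $p\nmid n$ that have the form $\pi_p\overline{\pi}_p$, where $\pi_p\equiv1\mmod9$ in $\Z[i]$. The prime ideal theorem for ray classes gives $Y/\log Y\ll|\mathcal P|\le Y$. When $D$ is a product of $k$ distinct primes from $\mathcal P$, we have $D\le X^{4c_1}$, and we write
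$$\nu_D(x)=\prod_{p\mid D}\Big(1+\Big(\frac{n-x^2}p\Big)\Big)$$
for the number of square roots of $n-x^2$ modulo $D$.

\begin{lem}\label{choice}
There are coprime integers $D$ and $D'$, each a product of $k$ distinct primes from $\mathcal P$, such that
$$\sum_xG(x)\big(\nu_D(x)+\nu_{D'}(x)\big)\ll KX.$$
\end{lem}
\begin{proof}
Put $\xi(x)=\E_{p\in\mathcal P}\big(\frac{n-x^2}p\big)$ and $m=\lfloor\log X/(20\log\log X)\rfloor$. Expand $\xi(x)^{2m}$ and sum over $|x|\le X$. Every term has period at most $(2Y)^{2m}\le X^{1/2}$. Over a full period, the symbols to distinct moduli are independent, and each has mean $\pm1/p$.

There are at most $(2m)^{2m}$ patterns of coincidence among the $2m$ primes. A pattern with $j$ distinct primes accounts for at most $|\mathcal P|^j$ tuples, and at least $2j-2m$ of its primes occur only once. Since $1/p\le1/|\mathcal P|$, we deduce that
$$X^{-1}\sum_{|x|\le X}\xi(x)^{2m}\ll(4m^2/|\mathcal P|)^m+X^{-1/2}\ll(\log X)^{-m}\ll X^{-1/21}.$$
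As $200^{2m}=X^{o(1)}$, we have $\xi(x)\le1/200$ with $O(X^{1-1/22})$ exceptions.

Choose two disjoint $k$-element subsets of $\mathcal P$ uniformly at random, and let $D$ and $D'$ be their products. By Maclaurin's inequality, the expectations of $\nu_D(x)$ and $\nu_{D'}(x)$ are at most $(1+\xi(x))^k$. This is at most $K$ when $\xi(x)\le1/200$. The sum in the lemma therefore has expectation $O(KX+2^kZ^3X^{1-1/22})=O(KX)$.
\end{proof}

Fix such $D$ and $D'$. Every residue modulo $9$ is a sum of four elements of $\{0,1,4\}$, not all zero. We may thus fix a non-zero $\mathbf b\in\{0,1,2\}^4$ with $|\mathbf b|^2\equiv n\mmod9$. Following \cite{GP}, put
$$\Gamma_D=\Big\{\prod_{p\mid D}\gamma_p:\ \gamma_p\in\{\pi_p,\overline\pi_p\}\Big\}.$$
This set has $2^k$ elements, no two of them associates. All have norm $D$ and are congruent to $1$ modulo $9$. Put $\Theta=n/(DD')$ and
$$\mathcal Z=\{z\in\Z[i]:\ D|z|^2\le n,\ \ D|z|^2\equiv n\mmod{D'},\ \ z\equiv b_1+ib_2\mmod9\}.$$
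For $\gamma\in\Gamma_D$ write $\gamma z=x_\gamma+iy_\gamma$. When $z\in\mathcal Z$, both coordinates lie in $\Omega_1\cap[-X,X]$.

Given $\gamma$ and $x_\gamma$, divisibility by $\gamma$ determines $y_\gamma$ modulo $D$, and there are $\nu_{D'}(x_\gamma)$ possibilities for $y_\gamma$ modulo $D'$. The same holds with the coordinates exchanged. Lemma \ref{choice} therefore gives, for each $\gamma$,
\begin{equation}\label{marg}\sum_{z\in\mathcal Z}\big(G(x_\gamma)+G(y_\gamma)\big)\ll K\Theta.\end{equation}
This remains true if the condition $D|z|^2\le n$ is relaxed to $|x_\gamma|,|y_\gamma|\le X$.

\begin{lem}\label{var}
For any set $\mathcal A\subset[-X,X]$ one has
$$\sum_{z\in\mathcal Z}\big|\E_{\gamma\in\Gamma_D}1_{\mathcal A}(x_\gamma)(u-v)(y_\gamma)\big|^2\ll K^{-98}\Theta.$$
The same holds with $x_\gamma$ and $y_\gamma$ exchanged.
\end{lem}
\begin{proof}
Drop the condition $D|z|^2\le n$, and expand the square as an average over $\gamma$ and $\gamma'$. Since $(u-v)^2\le KG$, the terms with $\gamma=\gamma'$ contribute $O(2^{-k}K^2\Theta)=O(K^{-98}\Theta)$, by (\ref{marg}).

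When $\gamma\ne\gamma'$, the four linear forms $x_\gamma,y_\gamma,x_{\gamma'},y_{\gamma'}$ in $z$ are pairwise independent, because $\gamma$ and $\gamma'$ have equal norms and are not associates. In particular, $y_\gamma$ and $y_{\gamma'}$ determine $z$. By (\ref{tails}), we may replace $(u-v)(y_{\gamma'})$ by $(u_0-v_0)(y_{\gamma'})$ with an error $O(X^{2-1/5000})$. Detect the congruence conditions modulo $9D'$ by additive characters, and apply Proposition \ref{corr} to the bounded functions $1_{\mathcal A}$, $(u-v)/Z$ and $1_{\mathcal A}$. The sum over $z$ is then
$$\ll(DD')^{O(1)}ZX^{2-1/2000}+X^{2-1/5000}\ll\Theta X^{-1/6000},$$
provided that $c_1$ is small enough. This is acceptable. The second assertion is proved in the same way.
\end{proof}

Call $z\in\mathcal Z$ \emph{good} if there is a $\gamma\in\Gamma_D$ for which $|x_\gamma|$ and $|y_\gamma|$ both lie in $\C$.

\begin{prop}\label{good}
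All but $O(\Theta/K)$ elements of $\mathcal Z$ are good.
\end{prop}
\begin{proof}
Let $\mathcal U$ be the support of $u$. By (\ref{marg}) and Lemma \ref{var}, all but $O(\Theta/K)$ elements of $\mathcal Z$ satisfy the four inequalities
\begin{gather*}\E_\gamma\big(1_{\mathcal B}(x_\gamma)+1_{\mathcal B}(y_\gamma)\big)\le\tfrac12,\qquad\E_\gamma u(x_\gamma)^2\le K^3,\\
|\E_\gamma(u-v)(x_\gamma)1_{\mathcal G}(y_\gamma)|\le K^{-20},\qquad|\E_\gamma1_{\mathcal U}(x_\gamma)(u-v)(y_\gamma)|\le K^{-20}.\end{gather*}
Consider such a $z$. By the first inequality, both coordinates lie in $\mathcal G$ for at least half of the $\gamma$. As $v\ge0$, the third inequality gives
$$\E_\gamma u(x_\gamma)1_{\mathcal G}(y_\gamma)\ge\tfrac14K^{-2}.$$
From the second and Cauchy's inequality we infer that $\E_\gamma1_{\mathcal U}(x_\gamma)1_{\mathcal G}(y_\gamma)\ge\frac1{16}K^{-7}$. The fourth then yields
$$\E_\gamma1_{\mathcal U}(x_\gamma)u(y_\gamma)\ge\tfrac1{16}K^{-9}-K^{-20}>0,$$
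and so $z$ is good.
\end{proof}

Define $\mathcal Z'$ and its good elements in the same way, exchanging $D$ with $D'$ and using $b_3+ib_4$. Proposition \ref{good} applies equally to $\mathcal Z'$.

We require one more result, namely Kloosterman's asymptotic formula with polynomial uniformity in a congruence condition (Malyshev \cite[Chapter III]{Mal}; compare \cite[Proposition 1.5]{GP}). There is an absolute constant $\delta'>0$ such that, for all $q\in\mathbb N$ and $\mathbf a\in\Z^4$,
\begin{equation}\label{kloo}|\{\mathbf x\in\Z^4:\ |\mathbf x|^2=n,\ \mathbf x\equiv\mathbf a\mmod q\}|=\pi^2n\prod_p\beta_p+O(q^{O(1)}n^{1-\delta'}),\end{equation}
where
$$\beta_p=\lim_{l\to\infty}p^{-3l}\big|\{\mathbf x\bmod p^l:\ |\mathbf x|^2\equiv n\mmod{p^l},\ \mathbf x\equiv\mathbf a\mmod{p^{v_p(q)}}\}\big|.$$

\emph{Proof of Theorem \ref{thm2}.} It suffices to solve
\begin{equation}\label{aux}D|z|^2+D'|z'|^2=n\qquad(z\in\mathcal Z,\ z'\in\mathcal Z')\end{equation}
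with $z$ and $z'$ both good. For suitable multipliers, the identity $n=|\gamma z|^2+|\gamma'z'|^2$ is then a solution of (\ref{four}).

Fix $\gamma_0\in\Gamma_D$ and $\gamma_0'\in\Gamma_{D'}$. The solutions of (\ref{aux}) correspond to those of $|\mathbf x|^2=n$ with
$$\gamma_0\mid x_1+ix_2,\qquad\gamma_0'\mid x_3+ix_4,\qquad\mathbf x\equiv\mathbf b\mmod9.$$
Sum (\ref{kloo}) over the relevant classes modulo $q=9DD'$. If $p\mid D$, there are $p$ choices for $(x_1,x_2)$ and $p-1$ choices for $(x_3,x_4)$ modulo $p$, and all the resulting solutions are non-singular. The local factor is thus $p^{-1}(1-p^{-1})$, and likewise for $p\mid D'$. At $p=3$ it is $9^{-3}$, by Hensel's lemma. The remaining factors are those of Jacobi's formula. They are at least $1-p^{-2}$ for odd $p$, and $\gg1$ for $p=2$ because $64\nmid n$. Since $k\le Y/4$ and $c_1$ is small, we conclude that (\ref{aux}) has $\gg\Theta$ solutions.

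Let $r(m)$ be the number of Gaussian integers of norm $m$, and let $d(m)$ be the divisor function. If $Dm+D'm'=n$ with $m,m'\ge0$, then $m$ lies in a fixed reduced residue class modulo $D'$, and $m'$ in one modulo $D$. Shiu's theorem \cite{Shi} bounds the sum of $d(m)^3$ over $m\le x$ in a reduced class modulo $q\le x^{1/2}$ by $O(x(\log x)^7/\varphi(q))$. Hence
$$\sum_{Dm+D'm'=n}r(m)r(m')^2\ll\sum_{Dm+D'm'=n}\big(d(m)^3+d(m')^3\big)\ll\Theta(\log n)^7.$$
By Cauchy's inequality and Proposition \ref{good}, the number of solutions of (\ref{aux}) in which $z$ is not good is
$$\ll(\Theta/K)^{1/2}\big(\Theta(\log n)^7\big)^{1/2}=o(\Theta).$$
The same holds for $z'$, and so some solution has both components good.\qed

\smallskip
\emph{Proof of Corollary \ref{cor}.} Write $n=64^jm$ with $64\nmid m$. Since $8\C\subset\C$, the exponents $j$ for which $64^jm$ is exceptional form an initial segment of the non-negative integers. By Theorem \ref{thm2}, this segment is empty for all but finitely many $m$. The formula follows, with $b$ the number of $m$ whose segment is infinite.

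Finally, $m=1$ is one of these, by the argument of \cite{Pli2}. For $j\ge1$, the only representation of $64^j$ by four positive squares has every variable equal to $8^j/2$, and this number is congruent to $\pm4$ modulo $9$.\qed

\end{document}
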